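\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\noindent{\it Proof}.}{\hfill$\Box$\bigskip}

\begin{document}

\title{Complete intersection plane sections of curves\\
in positive characteristic\\ and an application to regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Strano's theorem in characteristic $p$. Suppose that the generic
plane section of an integral space curve is a complete intersection of type
$(a,b)$, with $a\ge3$ and $b\ge 2a-1$. If the curve is smooth, it is a
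complete intersection. Among singular curves, counterexamples exist exactly
when $a=4$ or $a$ is a sum of two powers of $p$.

\medskip\noindent
{\it 2020 Mathematics Subject Classification.
Primary 14H50; Secondary 14G17, 14M10, 14N05, 05B05}
\end{abstract}

\section{Introduction}

Our aim is to decide, in positive characteristic, when a space curve whose
generic plane section is a complete intersection must itself be a complete
intersection.

\medskip

Let $C\subset\PP^3_K$ be an integral curve over an algebraically closed field
$K$, and let $\Gamma$ be its generic plane section. We say that $\Gamma$ has
{\it type} $(a,b)$ if its homogeneous ideal in the plane is generated by two
forms of degrees $a\le b$. The number $1=p^0$ counts as a power of $p$.

\medskip

In characteristic zero, two tools govern the relation between $C$ and
$\Gamma$. The first is the uniform position principle. It can fail in
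characteristic $p$ \cite{R}, but it survives for smooth curves \cite{Kad}, and
Ballico and Miyazaki \cite{BM} showed how to do without it in the study of
extremal regularity. The second is the lifting technique of Strano \cite{S},
which took its general form in the Socle Lemma of Huneke and Ulrich \cite{HU}.
As is pointed out at the end of \cite{BM}, this tool is not available in
characteristic $p$.

Its model application is Strano's theorem \cite{S}: if
$\operatorname{char}K=0$ and $\Gamma$ has type $(a,b)$ with $a\ge3$, then $C$
is a complete intersection. Curves on a smooth quadric show that $a=2$ must be
excluded. Extensions to Gorenstein sections are given in \cite{HU,Y}. In
characteristic $p$, Hartshorne \cite{H} found nonreduced, nonplanar curves
with collinear generic plane section. Bonacini \cite{B} showed that Laudal's
lemma on lifting the curve of least degree through $\Gamma$ fails, and she
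proved a substitute for it. We know of no earlier answer to the question
whether Strano's theorem holds for integral, or even smooth, curves in
characteristic $p$.

\medskip

In Section~2 we answer this question for all types $(a,b)$ with $a\ge 3$ such
that
\begin{equation}\tag{$*$}
\text{no power $q$ of $p$ satisfies } b/2\le q<a .
\end{equation}
This condition holds for every $p$ if $b\ge 2a-1$, and for every $b$ if
$p\ge a$. We prove that {\it a smooth curve with a section of such a type is a
complete intersection, and so is any integral curve unless $a=4$ or $a$ is a
sum of two powers of $p$}; see Theorem~\ref{main}.

The first step, which places $C$ on a surface $S$ of degree $a$, is the
Frobenius version of the socle argument, and its idea is due to
\cite{S,HU,B}. The second equation of $\Gamma$ cannot be lifted in this way.
We show instead that, if it does not lift, the $a$ points of $S$ on a general
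line carry a $2$-transitive symmetric design. Trivial designs correspond to
ruled surfaces, and their degrees are restricted by the rank of $(t-t')^a$ as
a bilinear form. The other designs are treated by intersection theory and
ramification, starting from Kantor's list \cite{Kan}, which depends on the
classification of finite simple groups.

\medskip

In Section~3 we show that {\it every one of the exceptional values of $a$
occurs}, for all large $b$; see Proposition~\ref{examples}. Thus Strano's
theorem is false for integral curves in every positive characteristic,
however large. We then draw the consequence for the Castelnuovo--Mumford
regularity of varieties of codimension two; see Theorem~\ref{application}.

The types that violate $(*)$ are not treated here. For each $a$ they are
finite in number, and they occur only when $p<a$.

\section{Space Curves with a Complete Intersection Plane Section in Positive
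Characteristic}

From now on $\operatorname{char}K=p>0$, and $C\subset\PP^3$ is an integral
curve whose generic plane section $\Gamma$ has type $(a,b)$ with $a\ge3$.

\begin{lem}\label{lift}
If $(*)$ holds, then $C$ lies on an integral surface of degree $a$.
\end{lem}

\begin{pf}
Put $F=K(u_0,\dots,u_3)$, $h=\sum u_ix_i$ and
$M=\bigoplus_t H^1(\II_C(t))\otimes_KF$. Since $C$ is integral, $M_t=0$ for
$t\le0$. It suffices to show that $h:M_{a-1}\to M_a$ is injective. Indeed, the
forms of degree $a$ through $\Gamma$ then lift to $C$, and a surface of least
degree through $C$ is integral.

Suppose that the map is not injective. Dividing an element of its kernel by
$h$ as often as possible, we find $m\ge1$ and $z\in M_{a-m}\setminus hM$ with
$h^mz=0$. Take $m$ minimal with this property, and write $m=qm'$, where $q$ is
a power of $p$ and $p\nmid m'$. Then $q\le m<a$.

Put $y_i=u_i^q$. Since $h^m=(\sum y_ix_i^q)^{m'}$, the kernel of $h^m$ has a
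basis defined over $K(y_0,\dots,y_3)$, and we may take $z$ from this basis.
Differentiating $h^mz=0$ gives
\[
h^{m-q}\bigl(m'x_i^qz+h^q\,\partial z/\partial y_i\bigr)=0 .
\]
The element in parentheses is zero if $m=q$, and otherwise it lies in $hM$ by
the minimality of $m$. Hence every $x_i^q$ kills the nonzero class of $z$ in
$M/hM\subset\bigoplus_tH^1(\II_\Gamma(t))$.

Let $R$ be the coordinate ring of $\Gamma$. By local duality,
$H^1(\II_\Gamma(t))$ is dual to $R_{a+b-3-t}$. Therefore
$R/(x_0^q,\dots,x_3^q)$ is nonzero in degree $b+m-3$. A polynomial ring in
three variables modulo their $q$-th powers vanishes above degree $3q-3$. So
$b\le3q-m\le2q$, contrary to $(*)$.
\end{pf}

Let $S\subset\PP^3$ be an integral surface of degree $a\ge3$. We write
$\PP^{3*}$ for the space of planes, $x^*$ for the set of planes through a
point $x$, and $L^*$ for the pencil of planes through a line $L$. Put
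\[
I=\{(x,\Pi)\in S\times\PP^{3*}\mid x\in\Pi\},\qquad \pi:I\to\PP^{3*}.
\]
As a $\PP^2$-bundle over $S$, the variety $I$ is integral and Cohen--Macaulay.

Let $\Sigma\subset\PP^{3*}$ be an irreducible surface. The fibres of $\pi$ are
curves, so each component of $\pi^{-1}(\Sigma)$ dominates $\Sigma$. A general
line $L$ meets $S$ transversally at smooth points $x_1,\dots,x_a$, and $L^*$
meets $\Sigma$ transversally at general points. Each component of a plane
section through $L$ contains some $x_i$, and $\pi$ is smooth there. It follows
that $\pi^*\Sigma$ is reduced and that its generic points lie over the smooth
locus of $S$. We say that $\Sigma$ {\it splits} if $\pi^{-1}(\Sigma)$ is
reducible.

We fix a resolution $\nu:X\to S$ that is an isomorphism over the smooth locus
and on which the Gauss map of $S$ is a morphism. We write $H$ for the
pull-back of the class of a plane, and $\equiv$ for numerical equivalence.

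A {\it symmetric $(a,j,\lambda)$-design} consists of $a$ points and $a$ blocks
of $j$ points each, such that any two points lie in exactly $\lambda$ blocks.
Each point then lies in $j$ blocks, and $j(j-1)=\lambda(a-1)$. The number
$j-\lambda$ is its {\it order}. The design is {\it trivial} if $j=1$ or
$j=a-1$.

\begin{lem}\label{design}
Suppose that $\Sigma$ splits.

$(a)$ No other surface splits, $\deg\Sigma=a$, and $\pi^{-1}(\Sigma)$ has
exactly two components $\cA$ and $\cB$. For general $\Pi\in\Sigma$ they give
integral curves $A_\Pi$ and $B_\Pi$ on $X$ with $\nu^*\Pi=A_\Pi+B_\Pi$. For a
general line $L$, every plane in $L^*\setminus\Sigma$ meets $S$ in an
irreducible curve.

$(b)$ Let $A$ and $B$ be the classes of $A_\Pi$ and $B_\Pi$, and put
$j=A\cdot H$, $\lambda=A^2$ and $\mu=A\cdot B$. Write
$L^*\cap\Sigma=\{\Pi_1,\dots,\Pi_a\}$. The sets
$\beta_k=\{x_i\mid x_i\in A_{\Pi_k}\}$ are the blocks of a symmetric
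$(a,j,\lambda)$-design of order $\mu$, whose automorphism group is
$2$-transitive on points.
\end{lem}

\begin{pf}
The surface $\Sigma$ is not a plane $o^*$, since $\pi^{-1}(o^*)$ has pure
dimension three and is a $\PP^1$-bundle over $S\setminus\{o\}$. Thus
$\delta=\deg\Sigma\ge2$, and a general $\Pi\in\Sigma$ avoids any given finite
set of points.

Let $\cA$ be one component of $\pi^{-1}(\Sigma)$ and $\cB$ the union of the
others. Their strict transforms in $I\times_SX$ give reduced decompositions
$\nu^*\Pi=A_\Pi+B_\Pi$ for general $\Pi\in\Sigma$. The divisors $A_\Pi$ are
algebraically equivalent, and $0<j<a$.

Let $Y$ be the blow-up of $X$ at $x_1,\dots,x_a$, with exceptional curves
$E_i$. These are sections of the pencil $Y\to L^*$, whose fibres are therefore
connected. Write $A_k+B_k$ for the fibre over $\Pi_k$, where
$1\le k\le\delta$. Then
\[
A_k\equiv A-\sum_{x_i\in\beta_k}E_i,\qquad |\beta_k|=j .
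\]
From $A_k\cdot A_l=0$ we get $|\beta_k\cap\beta_l|=\lambda$ for $k\ne l$.
Connectedness gives $j-\lambda=-A_k^2=A_k\cdot B_k=\mu>0$. Identify each
$\beta_k$ with its characteristic vector in $\mathbb Q^a$. The Gram matrix of
these vectors has $j$ on the diagonal and $\lambda$ elsewhere, so they are
linearly independent.

All this applies also to the geometric generic line. The Galois group of its
points $x_i$ permutes the $\beta_k$. It is $2$-transitive, because pairs of
distinct points of $S$ form an irreducible variety. Its representation on
$\mathbb Q^a$ is thus the sum of the constants and a nontrivial irreducible
representation. Each $\beta_k$ has a nonzero component in both, so the
$\beta_k$ span $\mathbb Q^a$. Hence $\delta=a$, and $(b)$ follows.

Fix $i\ne l$ and put $\varepsilon_k=\beta_k(x_i)-\beta_k(x_l)$. Denoting the
standard basis of $\mathbb Q^a$ by $e_1,\dots,e_a$, we have
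\begin{equation}\label{relation}
\sum_k\varepsilon_k=0,\qquad
\sum_k\varepsilon_k\beta_k=\mu(e_i-e_l),\qquad
\sum_k\varepsilon_kA_k\equiv\mu(E_l-E_i).
\end{equation}
So $E_i$ and $E_l$ meet the same component of every fibre, except for the
fibres over those $\Pi_k$ with $\varepsilon_k\ne0$. This proves that $A_k$ and
$B_k$ are irreducible, as are all the other plane sections of $S$ through $L$.
The rest of $(a)$ follows.
\end{pf}

In the situation of (\ref{design}) we put $\Xi=aA-jH$. The design equation
gives
\begin{equation}\label{xi}
\Xi\cdot H=0,\qquad \Xi\cdot B=\mu,\qquad \Xi^2=-a\mu .
\end{equation}
Interchanging $\cA$ and $\cB$ changes the sign of $\Xi$.

\begin{lem}\label{cartier}
Suppose that $C\subset S$ and that $C$ is not a complete intersection. Then
some surface $\Sigma$ splits, and the following hold.

$(a)$ The curve $C$ is a Cartier divisor on $S$.

$(b)$ Each of $\cA$ and $\cB$ is the support of an effective Cartier divisor
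on $I$.

$(c)$ For a suitable labelling of $\cA$ and $\cB$, we have
$\nu^*C\equiv bH-n\Xi$ with $n\ge1$.
\end{lem}

\begin{pf}
The reduced scheme $\Gamma$ is cut out on the generic plane section of $S$ by
a form of degree $b$. Clearing denominators, we obtain a section of some
$\OO_I(b,k_0)$. Its divisor consists of $I_C=I\times_SC$, with multiplicity
one, and of components lying over surfaces in $\PP^{3*}$.

Divide this section by suitable powers of the equations of those surfaces. By
(\ref{design})$(a)$ we obtain a rational section $\Phi$ of some $\OO_I(b,k)$
whose divisor is either $I_C$ or $I_C+n\cA$, where $n\ge1$ and $\cA$ lies over
a splitting surface. The section $\Phi$ is regular in codimension one. Since
$I$ is Cohen--Macaulay, it is regular.

In the first case $\Phi$ has no zero on the fibre $x^*$ over a point
$x\notin C$. Then $k=0$, and $\Phi$ comes from $H^0(\OO_S(b))$, so $C$ is a
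complete intersection. We are therefore in the second case.

Given $x\in C$, choose $\Pi\in x^*\setminus\Sigma$. Near $(x,\Pi)$ the zero
scheme of $\Phi$ is Cohen--Macaulay and generically reduced, so it equals
$I_C$. As $I\to S$ is smooth, $(a)$ follows. The Cartier divisors
$\mathcal D=\operatorname{div}\Phi-I_C$ and $n\pi^*\Sigma-\mathcal D$ are
effective in codimension one, hence effective. This gives $(b)$.

Finally, pull $\operatorname{div}\Phi$ back to the surface $Y$ of the
preceding proof. We get
\[
bH+k\Bigl(H-\sum_iE_i\Bigr)\equiv\nu^*C+n\sum_lA_l
\equiv\nu^*C+n\Bigl(aA-j\sum_iE_i\Bigr).
\]
Hence $k=nj$, and $(c)$ follows.
\end{pf}

In the next five lemmas we keep the hypotheses of (\ref{cartier}). Part $(b)$
is used as follows. Let $X'\to S$ be any birational morphism from a smooth
projective surface. The inverse image of $\cA$ in $I\times_SX'$ has pure
codimension one and lies over $\Sigma$. So it is just the strict transform of
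$\cA$, and likewise for $\cB$. In particular, for general $\Pi\in\Sigma$,
\begin{equation}\label{saturated}
A_\Pi=\nu^{-1}(\nu(A_\Pi))\quad\text{and}\quad
B_\Pi=\nu^{-1}(\nu(B_\Pi))\quad\text{as sets.}
\end{equation}

\begin{lem}\label{ruled}
If the design is trivial, then $S$ is swept out by pairwise disjoint lines,
$C$ is singular, and $a=4$ or $a$ is a sum of two powers of $p$.
\end{lem}

\begin{pf}
For general $\Pi\in\Sigma$, one of $A_\Pi$ and $B_\Pi$ maps to a line. This
defines a rational map from $\Sigma$ to the Grassmannian. Its image is a
curve, since $S$ is not a plane. Let $T$ be the normalization of this curve,
and let $\ell_t$ be the line corresponding to $t\in T$.

The surface $\{(t,\Pi)\mid\ell_t\subset\Pi\}$ maps birationally onto $\Sigma$,
the inverse being given by the rational map just defined. So the Pl\"ucker
degree of $T$ is $\deg\Sigma=a$. Since also $\deg S=a$, the ruled surface
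$P=\{(t,x)\mid x\in\ell_t\}$ maps birationally onto $S$.

Apply the remark preceding the lemma to $X'=P$. It shows that
$\{(t,x,\Pi)\mid x\in\ell_t\subset\Pi\}$ is the inverse image of a subset of
$I$. Thus $x$ determines the pencil $\ell_t^*$, and distinct lines of the
family are disjoint.

The Pl\"ucker pairing $\langle\ell_t,\ell_{t'}\rangle$ vanishes exactly when
the two lines meet. Its divisor on $T\times T$ is therefore $a\Delta$, where
$\Delta$ is the diagonal. This divisor has self-intersection $2a^2$, so
$\Delta^2=2$ and $T\cong\PP^1$. Up to a constant,
\[
\langle\ell_t,\ell_{t'}\rangle=(t-t')^a .
\]
Let $W\subset\bigwedge^2K^4$ be the span of the $\ell_t$, and let
$a=\sum a_ip^i$ be the expansion in base $p$. The rank of the pairing on $W$
is the number of nonzero binomial coefficients $\binom ak$ in $K$. By Lucas's
theorem, this number is $\prod(a_i+1)$. Hence $\prod(a_i+1)\le6$.

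If $p=2$, there are at most two nonzero digits, and $a$ is a sum of two powers
of $2$. Let $p$ be odd. The pairing is symmetric, so $a$ is even, and so is
$\sum a_i$. The nonzero digits are then $(1,1)$, $(2)$ or $(4)$. In the first
two cases $a$ is a sum of two powers of $p$.

In the last case $a=4q$, with $q$ a power of $p$, and the rank is $5$. The
pairing is nondegenerate on $\bigwedge^2K^4$, so $\dim W=5$. The linear system
of the Pl\"ucker map is then spanned by the polynomials $(t-t')^{4q}$,
$t'\in K$. As this map is birational onto its image, $q=1$.

Suppose finally that $C$ is smooth. By (\ref{cartier})$(a)$, the surface $S$
is smooth along $C$. The finite birational map $P\to S$ is thus an isomorphism
near $C$, and $K_P\cdot C=(a-4)\deg C$. On the other hand
$K_P\equiv-2H+(a-2)\ell$, where $\ell$ is a ruling. Hence
$\ell\cdot C=\deg C$, which is impossible for a nonplanar integral curve.
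\end{pf}

If the design is nontrivial, then $A^2=j(j-1)/(a-1)>0$, and likewise $B^2>0$.

\begin{lem}\label{rational}
Suppose that the design is nontrivial.

$(a)$ A general plane section of $S$ is a rational curve.

$(b)$ The order $\mu$ is a power of $p$.

$(c)$ Among the irreducible curves on $X$ not contracted by $\nu$, at most one
is orthogonal to $A$, and at most one is orthogonal to $B$.
\end{lem}

\begin{pf}
Let $\widetilde D$ be the normalization of a general plane section, and let
$\gamma$ be the dimension of the Albanese variety of $X$. Take a general line
$L$ in the plane of the section. By (\ref{relation}), the divisor
$\sum\varepsilon_kA_{\Pi_k}$ is algebraically equivalent to zero and cuts out
$\mu(x_i-x_l)$ on $\widetilde D$. As $L$ varies, $(x_i,x_l)$ runs through a
dense subset of $\widetilde D\times\widetilde D$. So
$\Pic^0X\to\Pic^0\widetilde D$ is surjective, and $\widetilde D$ has genus at
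most $\gamma$.

By the Hodge index theorem, a curve of positive self-intersection is not
contracted by a nonconstant morphism from $X$ to a projective variety. Hence
each of $A_\Pi$ and $B_\Pi$ generates the Albanese variety and has geometric
genus at least $\gamma$. The sum of the geometric genera of the components
cannot increase under specialization. Thus $2\gamma\le\gamma$, which proves
$(a)$.

The generic fibre of $Y\to L^*$ is regular, hence geometrically unibranch, and
it is geometrically rational by $(a)$. Its Jacobian is therefore unipotent and
is killed by a power $N$ of $p$. So if a divisor on $Y$ has degree zero on the
fibres, its $N$-th multiple is linearly equivalent to a combination of
components of fibres.

The intersection number of $A_k$ with any such component is $0$ or $\pm\mu$.
Choosing $k$ with $(E_i-E_l)\cdot A_k=1$, we see that $\mu$ divides $N$. This
proves $(b)$.

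It also follows that $E_1$ and the components of fibres span
$\operatorname{Num}(Y)_{\mathbb Q}$. By (\ref{design})$(a)$, the space
$\operatorname{Num}(X)_{\mathbb Q}$ is then spanned by $H$, $A$ and the curves
contracted by $\nu$. Let $Z$ be an irreducible curve that is not contracted.
Its orthogonal projection $Z^\sharp$ to $\langle H,A\rangle$ is obtained by
adding a rational combination of contracted curves. This combination is
effective, because their intersection matrix is negative definite. Hence
$Z_1^\sharp\cdot Z_2^\sharp=Z_1^\sharp\cdot Z_2\ge0$ for $Z_1\ne Z_2$.

If both curves were orthogonal to $A$, or both to $B$, then $Z_1^\sharp$ and
$Z_2^\sharp$ would be positive multiples of one class of negative square. This
contradiction proves $(c)$.
\end{pf}

Let $G$ be the pull-back to $X$ of the class of a plane of $\PP^{3*}$ under
the Gauss map, and put $g=G\cdot H$. The class $G$ is nef. The partial
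derivatives of the equation of $S$ give
\begin{equation}\label{polar}
(a-1)H\sim G+V,
\end{equation}
where $V$ is effective and lies over $\Sing S$.

\begin{lem}\label{gauss}
Suppose that the design is nontrivial. Then $|\Xi\cdot G|\le g\sqrt\mu$ and
$g\le2a-2$. The last inequality is strict if a general plane section of $S$
has a singular branch.
\end{lem}

\begin{pf}
The intersection form is negative definite on $H^\perp$, and
$(G-\frac gaH)^2\ge-g^2/a$. The first inequality follows from (\ref{xi}) and
the Cauchy--Schwarz inequality.

A general plane $\Pi$ is not in the Gauss image of $X$, and the Gauss map of
$S\cap\Pi$ is obtained from that of $S$ by projecting from the point $\Pi$. So
it is given by a base point free system of degree $g$ on the normalization
$\PP^1$ of $S\cap\Pi$. It is also given by the Wronskians of a
parametrization. These have degree $2a-2$, and they all vanish at a singular
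branch.
\end{pf}

\begin{lem}\label{projective}
Neither the design nor its complement is the design of points and hyperplanes
of a finite projective space $PG(r,q)$ with $r\ge2$.
\end{lem}

\begin{pf}
Suppose otherwise, and for this proof label $\cA$ and $\cB$ so that the blocks
are the hyperplanes. Then $a=qj+1$ and $\mu=q^{r-1}$. By (\ref{rational}), $q$
is a power of $p$.

A nontrivial collineation $\sigma$ fixes fewer than $a/2$ points. Indeed, let
$\sigma y\ne y$. A line through $y$ that contains two fixed points also
contains $\sigma y$. Counting along the $j$ lines through $y$ gives at most
$(j-1)+(q-1)<a/2$ fixed points.

Let $E\subset\Sing S$ be an irreducible curve. By (\ref{cartier})$(c)$ and the
projection formula, the ratio $(A\cdot Z)/(H\cdot Z)$ is the same for all
irreducible curves $Z\subset X$ that map onto $E$. Call it $\tau(E)$. Then
\begin{equation}\label{slope}
\Xi\cdot Z=(a\tau(E)-j)\,H\cdot Z ,
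\end{equation}
while $\Xi$ is orthogonal to the contracted curves. We shall determine
$\tau(E)$ by specialization, and then contradict (\ref{gauss}).

\medskip

The lines meeting $E$ form a prime divisor in the Grassmannian. Extend its
valuation to an algebraic closure of the function field. The generic line
specializes to the generic line $L$ meeting $E$; put $x=L\cap E$. The points
of the design specialize to points of $X$.

The variety of pairs $(y,L')$ with $y\in X$ and $\nu(y)\in L'$ is smooth, and
it is finite over a neighbourhood of $L$. Hence two points have the same limit
in $X$ exactly when they lie in one orbit of the inertia group $J$. Let $M$ be
the set of points whose limit lies over $x$. Then $|M|$ is the multiplicity of
$S$ along $E$.

A block $\beta$ specializes to a plane $\Pi\in\Sigma$ through $L$, together
with a decomposition $\nu^*\Pi=A'+B'$ into effective divisors. The number of
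points of $\beta$ with limit $y$ is the local intersection number at $y$ of
$A'$ with a second plane through $L$.

Call $\beta$ {\it ordinary} if $\Pi$ is generic in $\Sigma$; in that case
$A'=A_\Pi$. If $\beta$ is not ordinary, then $\Pi$ depends on one parameter
and $L$ is generic in $\Pi$, since $L$ depends on three parameters. Then
$E\subset\Pi$. So $E$ is a line, and $\Pi$ is the plane $\Pi_0$ spanned by $E$
and $L$.

If $E$ is a line, ordinary blocks exist: a generic pair in $\Sigma\times E^*$
intersects in a generic line meeting $E$. Write $\nu^*\Pi_0=Z_0+T$, where
$Z_0$ is the fixed part of the pencil $E^*$. Every ordinary block satisfies
\begin{equation}\label{count}
|\beta\cap M|=A\cdot Z_0=\tau(E)\,H\cdot Z_0=\tau(E)\,|M| .
\end{equation}
The points of $L\cap S$ other than $x$ are smooth points of $S$. There are two
cases.

\medskip

{\it Case 1: $L$ is transversal to $S$ at these points.} We claim that $E$ is
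a line and that $\tau(E)=1/q$.

First, $J$ acts nontrivially. Otherwise the points of $M$ have distinct
limits. Take two of these limits, $y_1$ and $y_2$, and a block that separates
the corresponding points. By (\ref{saturated}) this block is not ordinary, so
$E$ is a line. The curves $Z_1\ni y_1$ and $Z_2\ni y_2$ over $E$ are distinct,
since one lies only in $A'$ and the other only in $B'$.

Now take an ordinary block. No point over $x$ lies on both $A_\Pi$ and
$B_\Pi$, because the limits are distinct. By (\ref{saturated}), one of $A_\Pi$
and $B_\Pi$ misses all points over $x$, and hence misses both $Z_1$ and $Z_2$.
This contradicts (\ref{rational})$(c)$.

As $J$ fixes the points outside $M$, we get $|M|>a/2$. Every secant line of
$E$ therefore lies in $S$, and so $E$ is a line.

The surface $S$ is not swept out by lines. Otherwise some plane through a
general line would cut out a curve with a line as a component, contrary to
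(\ref{design})$(a)$. So $\Pi_0\cap S$ has a component of degree at least two.
Let $v$ and $v'$ be two points of the design whose limits lie on this
component. A block that is not ordinary contains both of them or neither.

Thus the $q^{r-1}$ hyperplanes that contain $v$ but not $v'$ are all ordinary.
Let $\Lambda$ be the line of $PG(r,q)$ through $v$ and $v'$. Each of these
hyperplanes meets $\Lambda$ only in $v$, and each point outside $\Lambda$ lies
on $q^{r-2}$ of them. Summing (\ref{count}) over them gives
\[
\tau(E)\,|M|=|M\setminus\Lambda|/q .
\]
In particular $\tau(E)>0$, since $|M|>a/2>q-1$.

Suppose that $M$ contains a point $w\in\Lambda$. As $J$ fixes $v$ and $v'$,
the orbit of $w$ lies in $\Lambda\setminus\{v\}$, and our hyperplanes miss it.
So the limit of $w$ is not on $A_\Pi$. Then (\ref{saturated}) gives
$\tau(E)=0$, a contradiction. Hence $M\cap\Lambda=\emptyset$, and the claim
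follows.

\medskip

{\it Case 2: $L$ is tangent to $S$ at a smooth point.} We claim that
$\tau(E)=1$.

The tangent lines at smooth points form an irreducible family of dimension at
most three. So they all meet $E$, and at most one curve $E$ falls under this
case. A general tangent plane then contains $E$. Thus $E$ is a line, the Gauss
map is the projection from $E$, and $G\sim H-Z_0$.

The rational function defining this projection has zero differential on $S$,
so it is a $p$-th power. Hence $p$ divides $A\cdot T=j-A\cdot Z_0$. Since
$j\equiv1\pmod p$, we obtain $\tau(E)>0$.

Suppose that $\tau(E)<1$. For general $\Pi\in\Sigma$, the point $x=\Pi\cap E$
then has a preimage on $A_\Pi\cap B_\Pi$, by (\ref{saturated}). The pull-back
of $\Sigma$ to $I\times_SX$ is singular there. So $\Sigma\cap x^*$ is singular
at $\Pi$, that is, $x^*$ is the tangent plane of $\Sigma$ at $\Pi$. This
determines $x$ in terms of $\Pi$.

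The same reasoning applies to a line that falls under Case~1. Since a general
$\Pi\in\Sigma$ meets distinct lines in distinct points, $E$ must be the only
curve in $\Sing S$. Now $V-Z_0\sim(a-2)H$, and (\ref{slope}) gives
$0=\Xi\cdot(V-Z_0)=(a\tau(E)-j)(a-2)a$. Thus $\tau(E)=j/a$. This contradicts
(\ref{count}), because $\gcd(j,a)=1$ and $|M|<a$. The claim is proved.

\medskip

In both cases $a\tau(E)-j\ge1/q$. By (\ref{polar}), (\ref{slope}) and
(\ref{gauss}),
\begin{equation}\label{final}
\frac{a(a-1)-g}{q}\le\Xi\cdot V=-\Xi\cdot G\le g\,q^{(r-1)/2}.
\end{equation}
As $g\le2a-2$, this gives $1+q+\dots+q^r=a\le2+2q^{(r+1)/2}$. The only
solution is $r=q=2$, where $a=7$.

In this last case $S$ is singular along some curve $E$, by
(\ref{rational})$(a)$. If $E$ falls under Case~2, then $g\le7$. If it falls
under Case~1, then two points have the same limit over $x$, and $d\nu$ is not
injective at this limit. A general plane section then has a singular branch,
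and $g\le11$. In either case (\ref{final}) places the integer $-\Xi\cdot G$
between $31/2$ and $11\sqrt2<16$, which is impossible.
\end{pf}

\begin{lem}\label{eleven}
Neither the design nor its complement is the $(11,5,2)$-design.
\end{lem}

\begin{pf}
Otherwise $p=3$, by (\ref{rational})$(b)$. The automorphism group of this
design is $PSL_2(11)$, of order $660$. It contains no transposition, and its
elements of order $3$ move exactly nine points.

Let $D$ be a general plane section of $S$. The pairs consisting of a point of
its normalization and a line through the image of that point form a smooth
surface. This surface is finite of degree $11$ over the dual plane, with
Galois group contained in $PSL_2(11)$. We study its ramification along the
dual curve $D^*$.

If the Gauss map $D\dashrightarrow D^*$ is separable, then $D$ is reflexive. A
general tangent line then has contact of order two at one smooth point and is
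transversal elsewhere \cite{HK}. This would give a transposition. So the Gauss
map is inseparable.

In the Galois closure, the order of an inertia group is the product of the
ramification index $e$ and the inseparable degree of the residue extension.
Since $9\nmid660$, we get $3\nmid e$, and the wild inertia group $J_1$ has
order $3$. It is normal in the decomposition group.

The orbits of the decomposition group correspond to the curves over $D^*$, and
their lengths are the local degrees. Apart from the conormal curve, such a
curve is either generically \'etale over the dual plane, or it is the pencil
of lines through a fixed point. In the second case its local degree is a
ramification index, hence prime to $3$. In both cases $J_1$ acts trivially on
the orbit. The nine points moved by $J_1$ therefore form a single orbit of the
decomposition group. This contradicts $9\nmid660$.
\end{pf}

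\begin{thm}\label{main}
Let $C\subset\PP^3_K$ be an integral curve whose generic plane section has
type $(a,b)$, where $a\ge3$ and $(*)$ holds.

$(a)$ If $C$ is smooth, then $C$ is a complete intersection.

$(b)$ If $a\ne4$ and $a$ is not a sum of two powers of $p$, then $C$ is a
complete intersection.

$(c)$ If $p$ is odd and $C$ is not a complete intersection, then $C$ is a
Cartier divisor on a surface of degree $a$ swept out by pairwise disjoint
lines.
\end{thm}

\begin{pf}
Suppose that $C$ is not a complete intersection. Lemmas~\ref{lift},
\ref{design} and \ref{cartier} give a surface $S$ and a design. If the design
is trivial, all three assertions follow from (\ref{cartier}) and
(\ref{ruled}).

Suppose that it is nontrivial. By Kantor's theorem \cite{Kan}, a nontrivial
symmetric design with a $2$-transitive automorphism group is, up to
complement, one of the following:
\begin{itemize}
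\item the design of points and hyperplanes of some $PG(r,q)$;
\item the $(11,5,2)$-design;
\item a $(176,50,14)$-design, of order $36$;
\item a design with $a=2^{2s}$ and $j=2^{s-1}(2^s-1)$, where $s\ge2$, of order
$2^{2s-2}$.
\end{itemize}
The first three are excluded by (\ref{projective}), (\ref{eleven}) and
(\ref{rational})$(b)$. In the last case (\ref{rational})$(b)$ gives $p=2$, and
$a=2^{2s-1}+2^{2s-1}$. This proves $(b)$ and $(c)$.

It remains to show that $C$ is singular in the last case, where $\mu\ge4$.
Label $\cA$ and $\cB$ as in (\ref{cartier})$(c)$; for either labelling
$j\ge6$. Since $B$ is nef, $\nu^*C\cdot B\ge0$, and (\ref{xi}) gives
$n\mu\le b(a-j)$. If $C$ is smooth, it misses $\Sing S$ by
(\ref{cartier})$(a)$, so $V\cdot\nu^*C=0$. Then (\ref{polar}) and
(\ref{gauss}) give
\[
(a-1)ab=G\cdot\nu^*C\le g\,(b+n\sqrt\mu)
\le(2a-2)\,b\Bigl(1+\frac{a-j}{2}\Bigr).
\]
This means $j\le2$, a contradiction.
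\end{pf}

\section{Sharpness and an Application to the\\ Castelnuovo--Mumford Regularity}

For a closed subscheme $W\subset\PP^N_K$, the regularity $\reg(W)$ is the
least $m$ with $H^i(\II_W(m-i))=0$ for every $i>0$. A complete intersection of
type $(a,b)$ has regularity $a+b-1$. If a line not contained in $W$ meets $W$
in a scheme of length $m$, then $\reg(W)\ge m$.

We first show that no value of $a$ can be removed from the exceptions in
(\ref{main})$(b)$.

\begin{prop}\label{examples}
Let $a\ge3$ be equal to $4$ or to a sum of two powers of $p$, and let $c\ge a$
be an integer. For every sufficiently large $b$ there is an integral, locally
complete intersection curve $C\subset\PP^3_K$ whose generic plane section has
type $(a,b)$ and such that $\reg(C)\ge b+c$. In particular, $C$ is not
arithmetically Cohen--Macaulay.
\end{prop}

\begin{pf}
We begin by finding a ruled surface $P\to\PP^1$ and a bijective birational
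morphism $\nu:P\to S$ onto a surface $S\subset\PP^3$ of degree $a$, which
takes the rulings to lines.

Let $a=q+q'$, where $q\ge q'$ are powers of $p$. Let $\ell_t$ be the line
spanned by
\[
(1,\,t^q,\,0,\,0)\qquad\text{and}\qquad(0,\,t,\,1,\,t^{q'}).
\]
Its Pl\"ucker coordinates are $(t,1,t^{q'},t^q,t^{q+q'},0)$, so the family
extends to $\PP^1$ and has degree $a$. The pairing of $\ell_t$ with
$\ell_{t'}$ is $\pm(t-t')^a$. Hence the lines, including $\ell_\infty$, are
pairwise disjoint. At a point $(x_0,x_1,1,x_3)$ of $\ell_t$ we have
$t=x_1-x_0x_3^{q/q'}$. So the total space $P$ of the family maps bijectively
and birationally onto its image.

If $a=4$ and $p\le3$, this construction applies. If $a=4$ and $p\ge5$, regard
$\PP^3$ as the space of binary cubics, and take $P=\PP^1\times\PP^1$ with
$\nu(l,m)=l^2m$. This map is injective and generically an immersion. Its image
is the tangent surface of the twisted cubic, which has degree $4$.

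Since $\nu$ is a finite universal homeomorphism, it factors a power of the
Frobenius morphism \cite[Proposition~6.6]{Ko}. That is, for every large power
$Q$ of $p$ there is a morphism of schemes $\rho:S\to P$ such that
$\rho\circ\nu$ is the $Q$-th power Frobenius of $P$. Choose $Q\ge c$. Let
$\ell$ be the class of a ruling, and put
\[
\mathcal M=\rho^*\OO_P(H-a\ell),\qquad\text{so that}\qquad
\nu^*\mathcal M=\OO_P\bigl(Q(H-a\ell)\bigr).
\]

Let $D$ be a general plane section of $S$. Its inverse image
$\widetilde D\cong\PP^1$ has $(H-a\ell)\cdot\widetilde D=0$, so
$\OO_P(H-a\ell)$ is trivial on $\widetilde D$. As $D$ is reduced, $\rho|_D$
factors through $\widetilde D$. Hence $\mathcal M|_D\cong\OO_D$.

For large $b$ the line bundle $\mathcal M(b)$ is very ample. Let $C$ be a
general member of its linear system. By Bertini's theorem, $C$ is irreducible
and generically reduced. As a Cartier divisor on $S$, it is a locally complete
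intersection, and so it is integral. Its general plane section is the zero
scheme of a section of $\mathcal M(b)|_D\cong\OO_D(b)$. Such a section comes
from a form of degree $b$, so the plane section has type $(a,b)$.

Every ruling meets $C$ in a scheme of length $b+Q$, whence $\reg(C)\ge b+c$.
An arithmetically Cohen--Macaulay curve would have the same regularity as its
plane section, namely $a+b-1$.
\end{pf}

\begin{thm}\label{application}
Let $W\subset\PP^N_K$, $N\ge3$, be an integral variety of codimension two
whose intersection with a generic plane has type $(a,b)$, where $a\ge3$ and
$(*)$ holds. Assume one of the following.

$(a)$ The variety $W$ is nonsingular in codimension one.

$(b)$ The number $a$ is neither $4$ nor a sum of two powers of $p$.

\noindent
Then $W$ is a complete intersection, and $\reg(W)=a+b-1$.

Conversely, if $a$ does not satisfy $(b)$, then $\reg(W)-(a+b-1)$ is unbounded
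as $b\ge2a-1$ and the integral variety $W$ vary.
\end{thm}

\begin{pf}
The intersection of $W$ with a general $\PP^3$ is an integral curve, and it is
smooth in case $(a)$. By Theorem~\ref{main} it is a complete intersection.

We now use induction on $\dim W\ge2$. A general hyperplane section $W'$ is a
complete intersection of positive dimension, so $H^1(\II_{W'}(t))=0$ for all
$t$. The maps $H^1(\II_W(t-1))\to H^1(\II_W(t))$ are therefore surjective.
These groups vanish for $t\le0$, hence for all $t$. So the two equations of
$W'$ lift to $W$. They define a complete intersection of degree $ab$ that
contains $W$, and this must be $W$ itself.

For the converse, take cones over the curves of (\ref{examples}).
\end{pf}

\end{document}
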